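\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PF}{\mathrm{PF}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\ULC}{\mathrm{ULC}}

\title{Weighted Euler transforms, zeros in sectors, and P\'olya frequency orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A20; Secondary 05A15, 30C15, 15B48, 52B20}
\keywords{Weighted Euler transforms, zeros in sectors, P\'olya frequency
sequences, log-concavity, Ehrhart polynomials}

\begin{document}

\begin{abstract}
Let \(a>0\). A polynomial \(F\) of degree \(m\) has the weighted Euler
numerator \(H_{a,F}=(1-x)^{a+m}\sum_{k\ge0}(a)_kF(k)x^k/k!\). Cheng and Xin
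proved that \(H_{a,FG}\) has only real nonpositive zeros whenever \(H_{a,F}\)
and \(H_{a,G}\) do. We give two sharp extensions. First, for complex \(F\) and
\(G\), if the zeros of the two numerators lie within angles
\(\theta,\varphi\le\pi/2\) of the negative axis, then those of \(H_{a,FG}\) lie
within angle \(\theta+\varphi\). The angle and the range are optimal for each
\(a\). Second, the P\'olya frequency property of order \(p\) is preserved if and
only if \(p\in\{1,\infty\}\), or \(p=2\) and \(a\le1\). In particular, the
log-concavity theorem of Liu and Mao, which is the case \(a=1\), holds exactly
for \(0<a\le1\). For \(a>1\) we find, on a scale running from log-concavity to
ultra log-concavity, the weakest hypothesis on one factor that restores it. We
apply this to products of lattice polytopes with a simplex.
\end{abstract}

\maketitle

\section{Introduction}
Many counting sequences are the values of a polynomial, and their positivity
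properties are best read from the numerator of the generating function.
Products of the objects being counted lead to products of the polynomials. One
would therefore like to know which properties of the numerators survive
multiplication.

We consider this question with a Pochhammer weight. Let \(a>0\) and
\((a)_k=a(a+1)\cdots(a+k-1)\). The \emph{weighted Euler numerator} of a nonzero
polynomial \(F\in\mathbb{C}[t]\) of degree \(m\) is the polynomial \(H_{a,F}\),
of degree at most \(m\), for which
\begin{equation}\label{eq:Hdef}
\sum_{k\ge0}\frac{(a)_k}{k!}F(k)x^k=\frac{H_{a,F}(x)}{(1-x)^{a+m}}.
\end{equation}

When \(a=1\), passing from \(H_{1,F}\) and \(H_{1,G}\) to \(H_{1,FG}\) preserves
the property of having only real nonpositive zeros, by a theorem of Wagner
\cite{Wagner}. Br\"and\'en, Ferroni, and Jochemko \cite{BFJ} showed that it
preserves ultra log-concavity, and that one log-concave and one ultra
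log-concave input give a log-concave output. Liu and Mao \cite{LM} then showed
that two log-concave inputs suffice. Cheng and Xin \cite[Theorem 1.1]{CX}
extended Wagner's theorem to all \(a>0\), answering questions of Karp and
Vishnyakova (see \cite{V}). Most recently, Torres \cite{Torres} proved that
nonnegative and \(\gamma\)-positive symmetric decompositions are preserved
exactly when \(a\le1\).

We extend the theorem of Cheng and Xin in two directions. The first removes the
hypothesis that the zeros are real. For \(0\le\theta\le\pi\), put
\[
S_\theta=\{-\rho e^{i\omega}:\rho\ge0,\ |\omega|\le\theta\}.
\]
Their theorem is the case \(\theta=\varphi=0\) of the following.

\begin{theorem}[Sectors]\label{thm:sector}
Let \(a>0\) and \(\theta,\varphi\in[0,\pi/2]\), and let \(F,G\in\mathbb{C}[t]\)
be nonzero. If all zeros of \(H_{a,F}\) lie in \(S_\theta\) and all zeros of
\(H_{a,G}\) lie in \(S_\varphi\), then all zeros of \(H_{a,FG}\) lie in
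\(S_{\theta+\varphi}\).

For no choice of \(a,\theta,\varphi\) can the angle \(\theta+\varphi\) be
decreased. For every \(a>0\) and \(\theta>\pi/2\), the polynomial \(H_{a,FG}\)
can have a positive zero, even when \(F\) is real and \(\varphi=0\).
\end{theorem}

The second direction is total positivity. We write \(A_k\) for the coefficient
of \(x^k\) in a polynomial \(A\), with \(A_k=0\) for \(k<0\). For
\(p\in\{1,2,\dots,\infty\}\), a nonzero real polynomial \(A\) belongs to
\(\PF_p\) if all minors of order at most \(p\) of the matrix
\((A_{j-i})_{i,j\in\mathbb{Z}}\) are nonnegative. Thus \(\PF_1\) means that the
coefficients are nonnegative, and \(\PF_2\) means that they are moreover
log-concave with no internal zeros. We call the members of \(\PF_2\)
\emph{log-concave}. The class \(\PF_\infty\) consists of the real-rooted members
of \(\PF_1\) \cite{AESW}, so the theorem of Cheng and Xin says that
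\(\PF_\infty\) is preserved. We settle every order at every weight.

\begin{theorem}[P\'olya frequency orders]\label{thm:PF}
Let \(a>0\) and \(p\in\{1,2,\dots,\infty\}\). The implication
\[
H_{a,F},\,H_{a,G}\in\PF_p\ \Longrightarrow\ H_{a,FG}\in\PF_p
\]
holds for all nonzero \(F,G\in\mathbb{R}[t]\) if and only if
\(p\in\{1,\infty\}\), or \(p=2\) and \(a\le1\).
\end{theorem}

The cases known before are \(p=\infty\) \cite{CX}, the elementary case \(p=1\)
(see \cite[Section 2]{Torres}), and \((a,p)=(1,2)\) \cite{LM}.

The failure of log-concavity for \(a>1\) can be repaired by asking more of one
factor. For \(b>0\) and \(n\ge0\), define
\[
W_k=W_k^{b,n}=\frac{(b)_k(b)_{n-k}}{k!\,(n-k)!},\qquad
\LC_b(n)=\Big\{\sum_{k=0}^nW_ku_kx^k:\sum_{k=0}^nu_kx^k\in\PF_2\Big\}.
\]
Replacing \(W_k\) by \(\binom nk\) gives the class \(\ULC(n)\) of ultra
log-concave polynomials. The class \(\LC_1(n)\) consists of all log-concave
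polynomials of degree at most \(n\). For \(b'\ge b\), the sequences
\(W_k^{b',n}/W_k^{b,n}\) and \(\binom nk/W_k^{b',n}\) are log-concave, so
\(\LC_b(n)\supseteq\LC_{b'}(n)\supseteq\ULC(n)\). By Newton's inequalities,
\(\ULC(n)\) contains every member of \(\PF_\infty\) of degree at most \(n\).

\begin{theorem}[Log-concavity]\label{thm:LC}
Let \(a,b>0\). The implication
\[
H_{a,F}\in\PF_2,\quad H_{a,G}\in\LC_b(\deg G)\ \Longrightarrow\ H_{a,FG}\in\PF_2
\]
holds for all nonzero \(F,G\in\mathbb{R}[t]\) if and only if \(b\ge\max(a,1)\).
\end{theorem}

By contrast, ultra log-concavity is preserved at every weight
(Proposition~\ref{prop:ULC}).

To prove Theorem~\ref{thm:sector}, we rewrite the multiplication formula of
\cite{CX} in terms of the zeros of the inputs and apply the
Grace--Walsh--Szeg\H{o} theorem. The model for this argument is de Bruijn's
sector form of the Malo--Schur--Szeg\H{o} composition theorem \cite{deBruijn}.
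For log-concavity, the proof in \cite{LM} uses the fact that at \(a=1\) the
structure constants of the product depend only on differences of the indices.
This fails for \(a\ne1\). We instead compare numerators of different weights in
the likelihood ratio order, which also gives a short new proof for \(a=1\).

For an integer weight \(a=r\), the numerators of Ehrhart polynomials are
\(h^*\)-polynomials of products with the standard simplex \(\Delta_{r-1}\). The
threshold \(a=1\) is already visible among these.

\begin{theorem}[Log-concavity, geometric form]\label{thm:geom}
Let \(P,Q\) be lattice polytopes and let \(r\ge1\) be an integer. If
\(h^*_{P\times\Delta_{r-1}}\) is log-concave and
\(h^*_{Q\times\Delta_{r-1}}\in\LC_r(\dim Q)\), then
\(h^*_{P\times Q\times\Delta_{r-1}}\) is log-concave. For every \(r\ge2\) there
is a four-dimensional lattice polytope \(P\) such that
\(h^*_{P\times\Delta_{r-1}}\) is log-concave and
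\(h^*_{P\times P\times\Delta_{r-1}}\) is not.
\end{theorem}

Section~\ref{sec:mult} collects the formulas we need, and
Section~\ref{sec:sector} proves Theorem~\ref{thm:sector}.
Sections~\ref{sec:LC} and~\ref{sec:PF} prove Theorems~\ref{thm:LC}
and~\ref{thm:PF}. Polytopes are treated in Section~\ref{sec:geom}.

\section{Multiplication formulas for weighted Euler numerators}\label{sec:mult}

We express \(H_{a,FG}\) in two ways, first through coefficients and then through
zeros. Throughout, \(F^+(t)=F(t+1)\) and
\(t^{\underline i}=t(t-1)\cdots(t-i+1)\).

\subsection{Shifting the weight}
The recurrence \eqref{eq:linear} and the basis \eqref{eq:basis} below also
appear in \cite{V}.

\begin{lemma}\label{lem:linear}
Let \(\deg F=m\) and \(h=H_{a,F}\). For every constant \(c\),
\begin{equation}\label{eq:linear}
\begin{split}
H_{a,(t+c)F}&=(1-x)(xh'+ch)+(a+m)xh\\
&=\sum_k\big((k+c)h_k+(a+m+1-k-c)h_{k-1}\big)x^k.
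\end{split}
\end{equation}
Moreover,
\begin{equation}\label{eq:raise}
H_{a,(t+a)F}=aH_{a+1,F},\qquad H_{a,tF}=axH_{a+1,F^+}.
\end{equation}
\end{lemma}

\begin{proof}
Applying \(x\frac{d}{dx}+c\) to \eqref{eq:Hdef} gives \eqref{eq:linear}. The
identities \((a)_k(k+a)=a(a+1)_k\) and, for \(k\ge1\),
\(k(a)_k/k!=a(a+1)_{k-1}/(k-1)!\) give \eqref{eq:raise}.
\end{proof}

\begin{proposition}\label{prop:shift}
The map \(F\mapsto H_{a,F}\) is a bijection from the polynomials of degree \(m\)
onto the polynomials \(h\) with \(\deg h\le m\) and \(h(1)\ne0\). If
\(\deg F=m\) and \(h=H_{a,F}\), then for every \(G\ne0\),
\begin{equation}\label{eq:shift}
H_{a,FG}=\sum_{i=0}^mh_iK_i,\qquad\text{where }K_i=x^iH_{a+m,\,G(t+i)}.
\end{equation}
\end{proposition}

\begin{proof}
For \(0\le i\le m\), put
\begin{equation}\label{eq:basis}
\Phi_i(t)=\frac{t^{\underline i}\,(t+a)_{m-i}}{(a)_m}.
\end{equation}
The number \((a)_k\Phi_i(k)/k!\) is zero for \(0\le k<i\) and equals
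\((a+m)_{k-i}/(k-i)!\) for \(k\ge i\). Substituting \(k=i+\ell\) in the series
for \(\Phi_iG\) gives \(H_{a,\Phi_iG}=K_i\). In particular,
\(H_{a,\Phi_i}=x^i\), so the \(\Phi_i\) form a basis of the polynomials of
degree at most \(m\). The coefficient of \(t^m\) in \(\sum_ih_i\Phi_i\) is
\(h(1)/(a)_m\). This proves the first claim, with \(F=\sum_ih_i\Phi_i\). Since
\(FG\) and all the \(\Phi_iG\) have the same degree, \eqref{eq:shift} follows by
linearity.
\end{proof}

\subsection{A formula in terms of the zeros}
Let \(\mathcal{L}_a\) be the linear map with
\(\mathcal{L}_a(t^{\underline j})=(a)_jy^j\), and write \(f=\mathcal{L}_a(F)\)
and \(g=\mathcal{L}_a(G)\). Cheng and Xin \cite[Propositions 2.1 and 2.4]{CX}
proved that
\begin{equation}\label{eq:CX}
H_{a,F}(x)=(1-x)^{\deg F}f\Big(\frac{x}{1-x}\Big),\qquad
\mathcal{L}_a(FG)=\sum_{k\ge0}\frac{[y(y+1)]^k}{k!\,(a)_k}f^{(k)}g^{(k)}.
\end{equation}
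These identities extend to complex coefficients by linearity. Below, \(e_k\)
denotes the \(k\)th elementary symmetric polynomial.

\begin{lemma}\label{lem:zeros}
Let \(F,G\) have degrees \(m,n\ge1\). Write
\(H_{a,F}=\lambda_1\cdots\lambda_m\) and \(H_{a,G}=\mu_1\cdots\mu_n\), where all
factors have degree at most one. Let \(x\ne1\) be a complex number at which no
factor vanishes, and put \(u_i=\lambda_i(1)/\lambda_i(x)\) and
\(v_j=\mu_j(1)/\mu_j(x)\). Then
\begin{equation}\label{eq:zeros}
\frac{H_{a,FG}(x)}{H_{a,F}(x)H_{a,G}(x)}
=\sum_{k\ge0}\frac{k!}{(a)_k}\,x^ke_k(u_1,\dots,u_m)\,e_k(v_1,\dots,v_n).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:CX}, \(f(y)=\prod_i(\lambda_i(0)+\lambda_i(1)y)\). At
\(y=x/(1-x)\), the \(i\)th factor equals \(\lambda_i(x)/(1-x)\). Hence
\(f^{(k)}(y)=k!\,(1-x)^ke_k(u_1,\dots,u_m)f(y)\), and similarly for \(g\). Insert
these and \(y(y+1)=x/(1-x)^2\) into \eqref{eq:CX}.
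\end{proof}

\subsection{A scaling limit}
Most of our counterexamples come from the following degeneration.

\begin{lemma}\label{lem:limit}
Let \(A,B\in\PF_1\) have degrees \(m,n\). For \(\rho>0\), let \(F_\rho,G_\rho\)
be the polynomials of degrees \(m,n\) with \(H_{a,F_\rho}=A(\rho x)\) and
\(H_{a,G_\rho}=B(\rho x)\). Then, coefficientwise,
\[
\lim_{\rho\to\infty}H_{a,F_\rho G_\rho}(x/\rho^2)
=A\circ_aB:=\sum_k\frac{k!}{(a)_k}A_kB_kx^k.
\]
\end{lemma}

\begin{proof}
The number \((a)_k\rho^{-k}F_\rho(k)/k!\) is the coefficient of \(x^k\) in
\(A(x)(1-x/\rho)^{-a-m}\), so it tends to \(A_k\). The same holds for \(G_\rho\)
and \(B_k\). Now let \(\rho\to\infty\) in
\[
H_{a,F_\rho G_\rho}(x/\rho^2)=(1-x/\rho^2)^{a+m+n}
\sum_{k\ge0}\frac{(a)_k}{k!}\rho^{-2k}F_\rho(k)G_\rho(k)x^k.\qedhere
\]
\end{proof}

The classes \(\PF_p\) and \(\LC_b(n)\) are invariant under \(x\mapsto\rho x\)
for \(\rho>0\). They are also closed under nonzero coefficientwise limits of
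bounded degree.

\section{Preservation of sectors}\label{sec:sector}

We show that the right-hand side of \eqref{eq:zeros} does not vanish outside
\(S_{\theta+\varphi}\). We use the Grace--Walsh--Szeg\H{o} theorem
\cite[Section 3.4]{RS} in the following form. If a complex polynomial
\(\Psi(u_1,\dots,u_m)\) is symmetric and has degree at most one in each
variable, and \(u_1,\dots,u_m\) lie in an open half-plane, then
\(\Psi(u_1,\dots,u_m)=\Psi(u,\dots,u)\) for some \(u\) in that half-plane.

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{lem:jacobi}
For \(a>0\) and \(m,n\ge0\), all zeros of
\[
J_{m,n}(z)=\sum_k\frac{k!}{(a)_k}\binom mk\binom nkz^k
\]
are real and negative.
\end{lemma}

\begin{proof}
We may assume \(m\le n\). We have \(J_{m,n}(z)={}_2F_1(-m,-n;a;z)\), and Pfaff's
transformation gives
\[
J_{m,n}(z)=(1-z)^m\,{}_2F_1\Big(-m,a+n;a;\frac{z}{z-1}\Big)
=\frac{m!}{(a)_m}(1-z)^mP_m^{(a-1,\,n-m)}\Big(\frac{1+z}{1-z}\Big).
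\]
Both parameters of this Jacobi polynomial exceed \(-1\), so it has \(m\)
distinct zeros in \((-1,1)\) \cite[Theorem 3.3.1]{Szego}. They give \(m\)
negative zeros of \(J_{m,n}\), which has degree \(m\).
\end{proof}

\begin{lemma}\label{lem:args}
Let \(0\le\theta\le\pi/2\), and let \(x\ne0,1\) have argument
\(\psi\in[0,\pi-\theta)\). The number \(1\) and the numbers \((z+1)/(z+x)\) with
\(-z\in S_\theta\) are nonzero, and their principal arguments lie in an interval
\([\alpha,\beta]\) such that
\[
-\psi-\theta\le\alpha\le\beta\le\theta,\qquad\beta-\alpha<\pi.
\]
\end{lemma}

\begin{proof}
Write \(z=\rho e^{i\omega}\) with \(\rho\ge0\) and \(|\omega|\le\theta\). Then
\(z+1\) is nonzero and has an argument between \(0\) and \(\omega\). Since
\(|\psi-\omega|<\pi\), the number \(z+x\) is nonzero and has an argument between
\(\psi\) and \(\omega\). The difference of these arguments lies in
\([-\max(\psi,\omega),\omega]\) if \(\omega\ge0\), and in
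\([\omega-\psi,-\omega]\) if \(\omega\le0\). Both intervals are contained in
\([-\psi-\theta,\theta]\subset(-\pi,\pi)\).

It remains to bound the length. Put \(\eta=\theta\) if \(\theta>0\), and
\(\eta=(\pi-\psi)/2\) if \(\theta=0\). The closed half-plane
\(\Lambda=\{z:\operatorname{Im}(e^{i\eta}z)\ge0\}\) contains \(-S_\theta\). It
contains neither \(-1\) nor \(-x\), because \(0<\eta\le\psi+\eta<\pi\). It
therefore misses the segment joining these two points, which is the preimage of
\((-\infty,0]\cup\{\infty\}\) under the M\"obius map \(z\mapsto(z+1)/(z+x)\).
Hence the image of \(\Lambda\cup\{\infty\}\) is a compact disc disjoint from
\((-\infty,0]\). This disc contains all the numbers in question, and the
principal arguments on it fill an interval of length less than \(\pi\).
\end{proof}

\subsection{The location of the zeros}

\begin{proof}[Proof of Theorem~\ref{thm:sector}]
We may assume that \(m=\deg F\) and \(n=\deg G\) are positive. Let
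\(x\notin S_{\theta+\varphi}\). Since \(H_{a,FG}(1)\ne0\), we may assume
\(x\ne1\). Conjugating \(x,F,G\) if necessary, we may also assume that
\(\psi=\arg x\) satisfies \(0\le\psi<\pi-\theta-\varphi\).

Apply Lemma~\ref{lem:zeros}. Each \(u_i\) equals \(1\) or \((z+1)/(z+x)\), where
\(-z\) is a zero of \(H_{a,F}\), and similarly for each \(v_j\).
Lemma~\ref{lem:args} gives intervals \([\alpha_1,\beta_1]\) and
\([\alpha_2,\beta_2]\) containing the arguments of the \(u_i\) and of the
\(v_j\). The open intervals \(I_\nu=(\beta_\nu-\pi/2,\alpha_\nu+\pi/2)\) are
nonempty. Their sum contains \(-\psi\), because
\[
\beta_1+\beta_2-\pi\le\theta+\varphi-\pi<-\psi
<\pi-2\psi-\theta-\varphi\le\alpha_1+\alpha_2+\pi.
\]
Choose \(\gamma_\nu\in I_\nu\) with \(\gamma_1+\gamma_2=-\psi\), and let
\(\Pi_\nu=\{w:\operatorname{Re}(e^{-i\gamma_\nu}w)>0\}\). All \(u_i\) lie in
\(\Pi_1\) and all \(v_j\) lie in \(\Pi_2\). By two applications of the
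Grace--Walsh--Szeg\H{o} theorem, the right-hand side of \eqref{eq:zeros} equals
\(J_{m,n}(xuv)\) for some \(u\in\Pi_1\) and \(v\in\Pi_2\). The number \(xuv\)
has an argument in \((-\pi,\pi)\), so it is not negative.
Lemma~\ref{lem:jacobi} gives \(H_{a,FG}(x)\ne0\).

To see that the angle is optimal, take \(m=n=1\), \(H_{a,F}=1+\xi x\), and
\(H_{a,G}=1+\zeta x\), where \(\xi=\rho e^{i\theta}\) and
\(\zeta=\rho e^{i\varphi}\). By \eqref{eq:zeros},
\[
H_{a,FG}(x)=(1+\xi x)(1+\zeta x)+\frac{(1+\xi)(1+\zeta)}{a}\,x.
\]
Thus \(H_{a,FG}(x/(\xi\zeta))\to1+x/a\) as \(\rho\to\infty\). By Hurwitz's
theorem, \(H_{a,FG}\) has a zero \(x_\rho\) with \(\xi\zeta x_\rho\to-a\).
Hence \(-x_\rho/|x_\rho|\to e^{-i(\theta+\varphi)}\).

Finally, let \(\theta>\pi/2\). Fix \(R>2\) so large that the zeros of
\(q=x^2-4x+R^2\) lie in \(S_\theta\). Let \(F\) be the real polynomial of degree
\(2N\) with \(H_{a,F}=q^N\), and let \(G=t\), so that \(H_{a,G}=ax\). By
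\eqref{eq:linear},
\[
H_{a,FG}=xq^{N-1}\big(2N(R^2-2-x)+aq\big).
\]
The last factor is positive at \(0\), and for large \(N\) it is negative at
\(R^2\). It then has a positive zero.
\end{proof}

\section{Preservation of log-concavity}\label{sec:LC}

\subsection{The likelihood ratio order}
For \(A,B\in\PF_1\), write \(A\preceq B\) if \(A_kB_\ell\ge A_\ell B_k\) for all
\(k<\ell\). We need four standard properties of this order; see \cite{Karlin}
for background.
\begin{enumerate}
\item[(O1)] \(A\) is log-concave if and only if \(A\preceq xA\).
\item[(O2)] If \(A\preceq B\) and \(A\preceq C\), then \(A\preceq B+\lambda C\)
for \(\lambda\ge0\).
\item[(O3)] If \(A\preceq B\preceq C\), then \(A\preceq C\).
\item[(O4)] If \(K_0\preceq\dots\preceq K_m\), and \(A\preceq B\) have degree at
most \(m\), then \(\sum_iA_iK_i\preceq\sum_iB_iK_i\).
\end{enumerate}
The first two follow from the definitions. For (O3), let \(k<\ell\); we may
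assume \(A_\ell C_k>0\). If \(B_j>0\) for some \(j<\ell\), then \(A\preceq B\)
forces \(B_\ell>0\). If \(B_j>0\) for some \(j>k\), then \(B\preceq C\) forces
\(B_k>0\). Since \(B\ne0\), these two facts give \(B_kB_\ell>0\). We can
therefore multiply the two defining inequalities and cancel \(B_kB_\ell\).
Property (O4) follows from (O3) and the Cauchy--Binet formula.

\subsection{Raising the weight by one}

\begin{lemma}\label{lem:step}
Let \(a>0\) and \(\deg G=n\), and suppose that \(H_{a,G}\) is log-concave.
\begin{enumerate}
\item[(i)] \(H_{a+1,G}\) and \(H_{a+1,G^+}\) are log-concave.
\item[(ii)] \(H_{a+1,G}\preceq xH_{a+1,G^+}\).
\item[(iii)] If \(H_{a,G}\in\LC_b(n)\) with \(b=\max(a,1)\), then
\(H_{a+1,G^+}\preceq H_{a+1,G}\).
\end{enumerate}
\end{lemma}

\begin{proof}
The case \(n=0\) is trivial, so let \(n\ge1\). Put \(g=H_{a,G}\),
\(U=aH_{a+1,G^+}\), and \(V=aH_{a+1,G}\). By Lemma~\ref{lem:linear}, for
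\(0\le k\le n\),
\begin{equation}\label{eq:UV}
U_k=(k+1)g_{k+1}+(a+n-k)g_k,\qquad V_k=(k+a)g_k+(n+1-k)g_{k-1}.
\end{equation}
Every log-concave sequence on \(\{0,\dots,n\}\) is a limit of positive ones:
continue it geometrically on both sides of its support, with a small ratio. All
three assertions pass to the limit, so we may assume \(g_0,\dots,g_n>0\). For
\(\rho>0\) and \(0\le k\le n\), put \(D_k(\rho)=(k+a)\rho+n+1-k>0\). Since
\(D_{k+1}-D_k=\rho-1\), for \(0\le k<n\) we have
\begin{equation}\label{eq:D}
\frac{\rho-1}{D_k(\rho)}-\frac{\rho-1}{D_{k+1}(\rho)}
=\frac{(\rho-1)^2}{D_k(\rho)D_{k+1}(\rho)}\ge0.
\end{equation}

(i) We use an estimate of the kind found in \cite[Section 3]{LM}. By
\eqref{eq:raise}, it suffices to treat \(E=H_{a,(t+c)G}\) with \(c\in\{0,a\}\).
Fix \(1\le k\le n\), and put \(\rho=g_k/g_{k-1}\), \(\lambda=k+c\), and
\(\mu=a+n+1-k-c\). Then \(\lambda,\mu\ge1\), \(g_{k+1}\le\rho g_k\), and
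\(g_{k-2}\le g_{k-1}/\rho\). By \eqref{eq:linear},
\(E_k=g_{k-1}(\lambda\rho+\mu)>0\) and
\[
0\le E_{k+1}\le\rho g_{k-1}\big(\lambda\rho+\mu+(\rho-1)\big),\qquad
0\le E_{k-1}\le\rho^{-1}g_{k-1}\big(\lambda\rho+\mu-(\rho-1)\big).
\]
Hence \(E_{k-1}E_{k+1}\le E_k^2\).

(ii) Since \((xU)_0=V_{n+1}=0\), it suffices to show that \(U_{k-1}/V_k\) is
nondecreasing for \(1\le k\le n\). With \(\rho_k=g_k/g_{k-1}\), we have
\[
\frac{U_{k-1}}{V_k}=1-a\,\frac{\rho_k-1}{D_k(\rho_k)}.
\]
The function \((\rho-1)/D_k(\rho)\) is nonincreasing in \(k\) by \eqref{eq:D}.
It is increasing in \(\rho\), with derivative \((a+n+1)/D_k(\rho)^2\). The claim
follows because \(\rho_k\) is nonincreasing.

(iii) Write \(g_k=W_ku_k\), where \((u_k)\) is log-concave, and set
\(W_{-1}=W_{n+1}=0\). Define
\[
\phi_k(\rho)=\frac{(k+1)W_{k+1}\rho+(a+n-k)W_k}{(k+a)W_k\rho+(n+1-k)W_{k-1}},
\qquad0\le k\le n.
\]
Fix \(0\le k<n\) and let \(\rho=u_{k+1}/u_k\). Using \(u_{k-1}\le u_k/\rho\) and
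\(u_{k+2}\le\rho u_{k+1}\) in \eqref{eq:UV}, we get
\[
U_k/V_k\ge\rho\,\phi_k(\rho),\qquad U_{k+1}/V_{k+1}\le\rho\,\phi_{k+1}(\rho).
\]
It therefore suffices to show that \(\phi_k(\rho)\) is nonincreasing in \(k\)
for each fixed \(\rho>0\).

Suppose first that \(a\le1\). Then \(b=1\) and \(W_0=\dots=W_n=1\). For
\(0<k<n\), the number \(\phi_k(\rho)\) equals
\[
1+(1-a)\frac{\rho-1}{D_k(\rho)}.
\]
It is at least this expression for \(k=0\) and at most this expression for
\(k=n\). Now \eqref{eq:D} gives the claim.

Suppose next that \(a>1\). Then \(b=a\), and dividing the numerator and
denominator of \(\phi_k\) by \((a+n-k)W_k\) gives
\[
\phi_k(\rho)=\frac{\alpha_kz_k+1}{z_k+\beta_k},\qquad
z_k=\frac{(a+k)\rho}{a+n-k},\quad
\alpha_k=\frac{n-k}{a-1+n-k},\quad\beta_k=\frac{k}{a-1+k}.
\]
As \(k\) grows, \(z_k\) and \(\beta_k\) increase and \(\alpha_k\) decreases. For
\(\alpha,\beta\in[0,1]\) and \(z>0\), the function \((\alpha z+1)/(z+\beta)\) is
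increasing in \(\alpha\) and nonincreasing in \(\beta\) and in \(z\). This
proves the claim.
\end{proof}

\subsection{Monotonicity of the product}
At every weight, multiplication by a polynomial with log-concave numerator
respects the order.

\begin{proposition}\label{prop:mono}
Let \(a>0\) and \(m\ge0\), and let \(H_{a,G}\) be log-concave. Then the
polynomials \(K_i\) in \eqref{eq:shift} are log-concave and satisfy
\(K_0\preceq\dots\preceq K_m\). Consequently, if \(F_1,F_2\) have degree \(m\)
and \(H_{a,F_1}\preceq H_{a,F_2}\), then \(H_{a,F_1G}\preceq H_{a,F_2G}\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:step}(i) and induction on \(j\), the polynomial
\(H_{a+j,G(t+i)}\) is log-concave whenever \(0\le i\le j\). For \(0\le i<m\),
Lemma~\ref{lem:step}(ii), applied to the weight \(a+m-1\) and the polynomial
\(G(t+i)\), gives \(K_i\preceq K_{i+1}\). The last assertion follows from
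\eqref{eq:shift} and (O4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LC}]
Suppose that \(b\ge\max(a,1)\). The classes \(\LC_b(n)\) decrease with \(b\), so
all of Lemma~\ref{lem:step} applies to \(G\). Put \(m=\deg F\), \(h=H_{a,F}\),
and \(C=H_{a,FG}=\sum_ih_iK_i\). By (O1), we must show that \(C\preceq xC\).

Let \(h^\circ=h-h_mx^m\). If \(h^\circ=0\), then \(C=h_mK_m\) is log-concave by
Proposition~\ref{prop:mono}. Otherwise \(h^\circ\) is log-concave, and there is
a polynomial \(F^\circ\) of degree \(m-1\) with \(H_{a+1,F^\circ}=h^\circ\).
Since \((a+1)+(m-1)=a+m\), formula \eqref{eq:shift} at the weight \(a+1\) gives
\[
H_{a+1,F^\circ G}=\sum_{i<m}h_iK_i,\qquad
xH_{a+1,F^\circ G^+}=\sum_{i<m}h_iK_{i+1}.
\]
By Lemma~\ref{lem:step}(iii), \(H_{a+1,G^+}\preceq H_{a+1,G}\). We apply
Proposition~\ref{prop:mono} at the weight \(a+1\), with \(F^\circ\) as the fixed
factor, and obtain \(H_{a+1,F^\circ G^+}\preceq H_{a+1,F^\circ G}\). The
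log-concavity of \(h\) gives \(h\preceq xh^\circ\). Together with (O4), this
yields
\[
C\preceq\sum_{i<m}h_iK_{i+1}\preceq x\sum_{i<m}h_iK_i.
\]
In the same way, \(h\preceq x^m\) and the log-concavity of \(K_m\) yield
\[
C\preceq K_m\preceq xK_m.
\]
By (O3) and (O2), \(C\preceq x\sum_{i<m}h_iK_i+h_mxK_m=xC\), as required.

Conversely, suppose that the implication holds. Take \(F=1\) and \(G\) of degree
\(2\) with
\[
H_{a,G}=\sum_kW_k^{b,2}x^k=\tfrac{b(b+1)}2+b^2x+\tfrac{b(b+1)}2x^2.
\]
This polynomial must be log-concave, so \(b\ge1\). Next take \(A=1+x+x^2\) and
\(B=\sum_kW_k^{b,n}x^k\) with \(n\ge2\). By Lemma~\ref{lem:limit},
\(C=A\circ_aB\) is log-concave. Therefore
\[
1\le\frac{C_1^2}{C_0C_2}
=\frac{b(a+1)}{a(b+1)}\cdot\frac{n(b+n-2)}{(n-1)(b+n-1)}.
\]
Letting \(n\to\infty\) gives \(b\ge a\).
\end{proof}

\subsection{Ultra log-concavity}
The next result is not needed later. Its proof adapts the argument given for
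\(a=1\) in \cite[Section 2]{BFJ}; only the final extraction of coefficients
changes.

\begin{proposition}\label{prop:ULC}
Let \(a>0\), and let \(F,G\) have degrees \(m,n\). If \(H_{a,F}\in\ULC(m)\) and
\(H_{a,G}\in\ULC(n)\), then \(H_{a,FG}\in\ULC(m+n)\).
\end{proposition}

\begin{proof}
We use three facts on Lorentzian polynomials
\cite[Example 2.26, Corollary 2.32, Theorem 3.2]{BH}. A nonzero polynomial \(A\)
of degree at most \(d\) lies in \(\ULC(d)\) exactly when \(y^dA(x/y)\) is
Lorentzian. Products of Lorentzian polynomials are Lorentzian. Finally, a
homogeneous linear operator \(T\) on the polynomials of degree at most
\(\kappa_i\) in each variable \(x_i\) preserves the Lorentzian property if its
symbol \(T(\prod_i(x_i+u_i)^{\kappa_i})\) is Lorentzian.

Let \(h=y^mH_{a,F}(x/y)\), \(g=y^nH_{a,G}(x/y)\), and
\(\partial=\partial_x+\partial_y\). It is shown in \cite[Section 2]{BFJ} that
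\begin{gather*}
h(x+z,y+z)=\sum_kz^k\frac{\partial^kh}{k!},\\
(x+w)^n(y+w)^ng\Big(\frac{xw}{x+w},\frac{yw}{y+w}\Big)
=\sum_kw^{2n-k}(xy)^k\frac{\partial^kg}{k!}
\end{gather*}
are Lorentzian whenever \(h\) and \(g\) are. Let \(T\) send \(x^iy^jz^kw^\ell\)
to \(x^iy^jk!/(a)_k\) if \(k+\ell=2n\), and to zero otherwise. It maps the
product of these two polynomials to
\(\sum_k(xy)^k\,\partial^kh\,\partial^kg/(k!\,(a)_k)\). By \eqref{eq:CX}, this
form agrees with \(y^{m+n}H_{a,FG}(x/y)\) on the line \(y=x+1\), and hence
everywhere. For \(\kappa=(m+n,m+n,m,2n)\), the symbol of \(T\) is
\[
(x+u_1)^{m+n}(y+u_2)^{m+n}\,u_3^mJ_{m,2n}(u_4/u_3).
\]
By Lemma~\ref{lem:jacobi}, this is a product of linear forms with nonnegative
coefficients, so it is Lorentzian.
\end{proof}

\section{P\'olya frequency properties of higher order}\label{sec:PF}

For \(3\le p<\infty\), we apply Lemma~\ref{lem:limit} to the extremal
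polynomials of Schoenberg \cite{Schoenberg}. We include a proof of the
properties we use.

\begin{lemma}[Schoenberg]\label{lem:schoenberg}
Fix an integer \(p\ge2\). For \(d\ge2\), put \(\omega=\pi/(d+p-1)\) and
\[
E^{(d)}(x)=\prod_{j=1}^d(1+z_jx),\qquad z_j=e^{i(d+1-2j)\omega}.
\]
Then \(E^{(d)}\in\PF_p\) and \(E^{(d)}_k=E^{(d)}_{d-k}\). As \(d\to\infty\), we
have \(E^{(d)}_1\to p-1\) and \(E^{(d)}_2\to p(p-1)/2\).
\end{lemma}

\begin{proof}
We use standard facts on Schur polynomials \cite[Chapter I]{Macdonald}. By the
dual Jacobi--Trudi identity, a minor of order at most \(p\) of
\((e_{j-i}(z))\) is either zero or a skew Schur polynomial
\(s_{\lambda/\mu}(z)\) with \(\lambda_1\le p\). By the Littlewood--Richardson
rule, it is a nonnegative combination of values \(s_\nu(z)\), where
\(\nu_1\le p\) and \(\nu\) has at most \(d\) parts. The bialternant formula gives
\[
s_\nu(z)=\prod_{1\le j<k\le d}
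\frac{\sin((\nu_j-\nu_k+k-j)\omega)}{\sin((k-j)\omega)}.
\]
This is nonnegative, since \(0<\nu_j-\nu_k+k-j\le p+d-1\). The symmetry of the
coefficients follows from \(z_{d+1-j}=z_j^{-1}\) and \(\prod_jz_j=1\). Finally,
the cases \(\nu=(1)\) and \(\nu=(1,1)\) give
\[
E^{(d)}_1=\frac{\sin d\omega}{\sin\omega}=\frac{\sin(p-1)\omega}{\sin\omega},
\qquad
E^{(d)}_2=\frac{\sin d\omega\,\sin(d-1)\omega}{\sin\omega\,\sin2\omega}
=\frac{\sin(p-1)\omega\,\sin p\omega}{\sin\omega\,\sin2\omega},
\]
and \(\omega\to0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PF}]
Formula \eqref{eq:UV} holds for every \(G\). By induction it shows that all
\(K_i\) lie in \(\PF_1\) when \(H_{a,G}\) does, so \eqref{eq:shift} settles
\(p=1\). The case \(p=\infty\) follows from this and
Theorem~\ref{thm:sector} with \(\theta=\varphi=0\). The case \(p=2\) is
Theorem~\ref{thm:LC} with \(b=1\).

Let \(3\le p<\infty\), and suppose that \(\PF_p\) is preserved at some weight
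\(a\). Put \(E=E^{(d)}\) and \(w_k=k!/(a)_k\). Membership in \(\PF_p\) is
unaffected by factors of \(x\). By Lemmas~\ref{lem:limit}
and~\ref{lem:schoenberg},
\[
(x^{d-2}E)\circ_aE=x^{d-2}\big(w_{d-2}E_2+w_{d-1}E_1^2x+w_dE_2x^2\big)\in\PF_p.
\]
Divide by \(w_dE_2x^{d-2}\) and let \(d\to\infty\). Since \(w_{k+1}/w_k\to1\),
we obtain
\[
1+2x\cos\tau+x^2\in\PF_p,\qquad\text{where }\cos\tau=1-\frac1p,\quad
0<\tau<\frac\pi2.
\]
The Toeplitz matrix of this polynomial has a tridiagonal minor of each order
\(j\), equal to \(\sin((j+1)\tau)/\sin\tau\). For \(p\ge3\) we have
\(2(p+1)^2>10p>\pi^2p\), and so
\[
\cos\frac{\pi}{p+1}>1-\frac{\pi^2}{2(p+1)^2}>1-\frac1p.
\]
Hence \((p+1)\tau>\pi\). The least \(j\) with \((j+1)\tau>\pi\) therefore
satisfies \(j\le p\) and \((j+1)\tau<2\pi\). The minor of that order is
negative, which is a contradiction.
\end{proof}

\begin{remark}
When \(\theta\) and \(\varphi\) are both positive, our proof that
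\(\theta+\varphi\) is optimal in Theorem~\ref{thm:sector} uses complex
coefficients. We have not determined the optimal angle for real \(F\) and \(G\).
It can exceed \(\max(\theta,\varphi)\). Indeed, the zeros of \(A=1+x+x^2+x^3\)
lie in \(S_{\pi/2}\), while for \(a>1\) the cubic \(C=A\circ_aA\) satisfies
\(C_1C_2<C_0C_3\). By the Routh--Hurwitz criterion, \(C\) has a zero with
positive real part. By Lemma~\ref{lem:limit}, so does \(H_{a,F_\rho^2}\) for
large \(\rho\).
\end{remark}

\section{Products with a simplex}\label{sec:geom}

\subsection{Integer weights}
Let \(L_P\) be the Ehrhart polynomial of a lattice polytope \(P\). It has degree
\(\dim P\), and \(h_P^*=H_{1,L_P}\); see \cite{BeckRobins}. Ehrhart polynomials
multiply under Cartesian products, and \(L_{\Delta_{r-1}}(k)=(r)_k/k!\). As
observed in \cite[Proposition 5.1]{CX}, it follows that
\begin{equation}\label{eq:ehr}
h^*_{P\times\Delta_{r-1}}=H_{r,L_P},\qquad
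h^*_{P\times Q\times\Delta_{r-1}}=H_{r,L_PL_Q}.
\end{equation}
Thus Theorem~\ref{thm:sector} and Proposition~\ref{prop:ULC} apply directly to
these \(h^*\)-polynomials.

\subsection{Prisms over Reeve tetrahedra}
For an integer \(q\ge1\), the Reeve tetrahedron
\[
R_q=\operatorname{conv}\big(0,(1,0,0),(0,1,0),(1,1,q+1)\big)
\]
has \(h^*\)-polynomial \(1+qx^2\) (see \cite{BeckRobins}). Equivalently,
\(L_{R_q}(t)=\binom{t+3}3+q\binom{t+1}3\).

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
The first assertion follows from \eqref{eq:ehr} and Theorem~\ref{thm:LC} with
\(a=b=r\).

Now let \(r\ge2\). Since \(2r>r+1\), there is a rational \(\lambda>0\) with
\begin{equation}\label{eq:lambda}
\frac{128r}{r+1}<\lambda^2<\frac{256r^2}{(r+1)^2}.
\end{equation}
Let \(N\to\infty\) through integers for which \(\lambda N\) is an integer, and
put \(P=R_{\lambda N}\times[0,N]\). Its Ehrhart polynomial is
\[
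F(t)=(Nt+1)\Big(\binom{t+3}3+\lambda N\binom{t+1}3\Big).
\]
Thus \(F(0)=1\), \(F(1)\sim4N\), and \(F(2)\sim2\lambda N^2\).

Put \(h=H_{r,F}\). The polynomial \(F/(\lambda N^2)\) tends to
\(t^2(t^2-1)/6\), which also has degree \(4\). Using \eqref{eq:raise} twice and
then \eqref{eq:linear} twice, we obtain
\[
\frac{h}{\lambda N^2}\longrightarrow
\frac{r(r+1)}6\,x^2H_{r+2,(t+2)(t+3)}
=r(r+1)\Big(x^2+rx^3+\frac{r(r-1)}6x^4\Big).
\]
Also \(h_0=1\) and \(h_1\sim4rN\). For large \(N\), it follows that all five
coefficients are positive, that \(h_2^2>h_1h_3\), and that \(h_3^2>h_2h_4\).
Moreover,
\[
\frac{h_1^2}{h_0h_2}\longrightarrow\frac{16r}{\lambda(r+1)}>1
\]
by \eqref{eq:lambda}. Hence \(h=h^*_{P\times\Delta_{r-1}}\) is log-concave for
large \(N\).

On the other hand, by \eqref{eq:Hdef} the polynomial \(C=H_{r,F^2}\) has
\(C_0=1\), \(C_1\sim16rN^2\), and \(C_2\sim2r(r+1)\lambda^2N^4\). Therefore
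\[
\frac{C_1^2}{C_0C_2}\longrightarrow\frac{128r}{(r+1)\lambda^2}<1,
\]
and \(C=h^*_{P\times P\times\Delta_{r-1}}\) is not log-concave for large \(N\).
\end{proof}

\end{document}
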